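# The basic physics of GW150914 without the two-body assumption

Claude

*Autonomous unpublished manuscript*

The elementary argument that GW150914 came from an extremely compact system assumes that the source consisted of two bodies. Here that assumption is removed. We consider any number of Newtonian point masses, driven slowly through periodic orbits by gravitational radiation, and bound how fast their wave frequency $\omega$ can rise. A rigidly rotating system obeys $\dot\omega/\omega^2\le\frac{12}{5}x^{5/2}$, where $x$ measures the depth of the potential and equals $GM/rc^2$ for a binary. Only the equal-mass binary attains this bound, which extends to every eccentricity. For arbitrary orbits and arbitrary size, with all multipoles kept at leading order, a spectral line carrying a fraction $p$ of the power obeys $p\,\dot\omega/\omega^2\le\frac{11}{5}X^2$, where $X$ measures both potentials and speeds. The published chirp of GW150914 gives $x\ge0.29$ in the first case, which is the two-body value, and $X\ge0.22\sqrt p$ in the second. It also gives lower limits on the luminosity and mass that do not use the distance.

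## 1 Introduction

Soon after the discovery of GW150914 [1], the LIGO and Virgo Collaborations explained its interpretation using only Newtonian orbits and the quadrupole formula [2]. Two bodies of total mass $M$ and separation $r$ have post-Newtonian parameter $x$ and compactness ratio $\mathscr R$ given by

$$x=\frac{GM}{rc^2},\qquad \mathscr R=\frac1{2x}.\tag{1}$$

From the frequency of the signal and its rate of increase, Ref. [2] found $\mathscr R\le1.7$, or $x\ge0.29$, for a circular orbit of any mass ratio. The bodies came within twice the sum of their Schwarzschild radii.

That there were exactly two bodies was argued from plausibility. Later work has greatly refined the two-body picture, limiting the eccentricity to $e<0.08$ at 15 Hz [3] and developing tests for exotic components [4–6]. However, the leading-order chirp does not count the bodies. Three masses in Lagrange's triangular orbit can emit the same quadrupole waveform as a binary [7, 8], even when the triangle is linearly stable [9]. Two synchronized binaries can interfere and change each other's rate of inspiral [10, 11]. One might therefore hope to produce the observed chirp with many bodies in a weak field. General estimates for arbitrary sources exist [12, 13], but they hold only in order of magnitude and assume a source smaller than the wavelength.

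We address this question with inequalities whose constants do not depend on the number of bodies. The argument uses (1) a form of Kepler's third law valid for all periodic orbits, (2) a sharp inequality between potential energy, moment of inertia and potential depth, and (3) a limit on the fraction of its binding energy that a system of any size can radiate per cycle. The first ingredient is classical. To our knowledge the other two, and the resulting compactness bounds, are new. The third is similar in spirit to Chu's limit on the damping of an antenna [14].

The inequalities are proved within leading-order dynamics, the same level of approximation as Ref. [2]. They are not theorems of full general relativity, and they do not compete in precision with fits of binary waveforms. Their advantage is that they cover sources for which no waveforms have been computed.

Section 2 states the data and the assumptions, and Sec. 3 treats rigid rotation. Section 4 admits eccentricity, general orbits and large sources, and then examines the limits of the argument. Section 5 bounds the luminosity and mass. The appendices derive Kepler's law (App. A), the results on shape-preserving orbits (App. B) and the radiation bounds (App. C). From here on $G=c=1$.

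## 2 What the observed chirp measures

**The rate of the chirp**: Let $\omega=2\pi f$ be the angular frequency of the wave, and define

$$\gamma=\frac{\dot\omega}{\omega},\qquad \epsilon=\frac{\dot\omega}{\omega^2}.\tag{2}$$

The pure number $\epsilon$ is the fractional gain in frequency per radian of phase. It is unaffected by distance or redshift. Ref. [2] summarizes the measured track by a chirp mass $\mathscr M=30\,{\rm M}_\odot$, and follows it up to $f=150$ Hz. At that frequency

$$\epsilon=\frac{48}{5}(\pi\mathscr Mf)^{5/3}=0.113.\tag{3}$$

We adopt these values, treating $\mathscr M$ only as a label for the measured slope.

**The sources considered**: We assume that

1. the source is an isolated system of $N\ge2$ point masses obeying Newtonian gravity;
2. it moves adiabatically through a smooth family of collision-free periodic orbits;
3. it loses energy only to gravitational waves.

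For $N=2$ these are the working assumptions of Ref. [2]. The orbits need not be planar or stable. Motion with several independent frequencies is treated in Sec. 4.3.

We write $L$ for the mean luminosity and $L_\omega=pL$ for the part in the observed line. The data show one track, which suggests $p\simeq1$. Since the detectors sample only one direction and a finite band, we keep $p$ in the formulae.

**The energy budget**: Let the bodies have masses $m_a$, positions $\mathbf r_a$ and velocities $\mathbf v_a$ in the center-of-mass frame, with separations $r_{ab}$ and total mass $M$. Define

$$U=\sum_{a<b}\frac{m_am_b}{r_{ab}},\qquad K=\sum_am_av_a^2,\qquad I=\sum_am_ar_a^2.\tag{4}$$

Bars or angle brackets denote time averages. The virial theorem gives $\bar K=\bar U$, so the energy is $-\bar U/2$. Along any smooth family of periodic orbits the period varies as $\bar U^{-3/2}$, even if the orbit changes shape (App. A). Every harmonic therefore has the same $\gamma$, and

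$$L=\tfrac13\gamma\bar U.\tag{5}$$

Thus $\epsilon=3L/\omega\bar U$ measures the fraction of the binding energy radiated per radian, whatever $N$ may be.

**The measure of compactness**: The potential at body $a$ due to all the others has depth $\phi_a=\sum_{b\ne a}m_b/r_{ab}$. We set

$$x=\max_{a\ne b}\,(\phi_a+\phi_b),\qquad\mathscr R=\frac1{2x},\tag{6}$$

where for an orbit the maximum is also taken over time. For two bodies of any mass ratio this is Eq. 1 at closest approach.

## 3 Compactness in the simplest case: rigid rotation

Suppose the bodies rotate rigidly with angular velocity $\Omega$. They must lie in a plane perpendicular to the axis, since otherwise the highest body would feel an unbalanced downward force. Use complex coordinates $z_a$ in this plane and let $q=\sum_am_az_a^2$, so that $|q|\le I$. The trace-free quadrupole moment satisfies

$$|Q|^2\equiv Q_{ij}Q_{ij}=\tfrac12|q|^2+\tfrac16I^2,\tag{7}$$

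and the same relation holds between the time derivatives of $Q$, $q$ and $I$.

Here $I$ is constant and $q\propto e^{2i\Omega t}$. The quadrupole formula $L=\frac15\langle|\dddot Q|^2\rangle$ gives a single line at $\omega=2\Omega$, with $L=\frac{32}5|q|^2\Omega^6$. Using $U=I\Omega^2$ in Eq. 5,

$$\epsilon=\frac{48}5\,\frac{|q|^2}{I^2}\left(\frac{U^3}{I}\right)^{1/2}.\tag{8}$$

For every fixed shape with $q\neq0$ this yields $\dot\omega\propto\omega^{11/3}$. A constant chirp mass is therefore not in itself evidence for $N=2$.

The shapes that can rotate rigidly have not been classified for general $N$, but no classification is needed. In App. B we prove that *every* arrangement of point masses satisfies

$$U\le\frac{Mx}{4},\qquad\frac{U^3}{I}\le\frac{x^5}{16},\tag{9}$$

with equality in the second relation only for two equal masses. It follows that

$$\epsilon\le\frac{12}5\,x^{5/2}.\tag{10}$$

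**Among all rigidly rotating systems with a given chirp, the equal-mass binary is the least compact.**

For GW150914, Eqs. 3 and 10 give

$$x\ge0.29,\qquad\mathscr R\le1.7.\tag{11}$$

The bound of Ref. [2] thus holds unchanged for any number of bodies. In particular, it covers the triangular systems of Refs. [7–9].

## 4 Relaxing the assumptions

We first allow the figure to expand and contract (Sec. 4.1), and then drop all restrictions on its shape and size (Sec. 4.2). Sections 4.3–4.5 discuss periodicity, the sharpness of the bounds and the approximations.

### 4.1 Eccentric orbits

The $N$-body counterpart of an eccentric binary is a planar figure that keeps its shape while each body follows an ellipse of the same eccentricity $e$. Even for $N=2$, the compactness ratio inferred in footnote 7 of Ref. [2] diverges as $e\to1$, so large eccentricities had to be excluded separately there.

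The divergence comes from identifying the wave frequency with twice the orbital frequency, although a very eccentric orbit radiates mostly at much higher harmonics. We use instead the root-mean-square frequency of the strain,

$$\omega_{\rm rms}^2=\frac{\langle|\dddot Q|^2\rangle}{\langle|\ddot Q|^2\rangle}.\tag{12}$$

For any $N$, any masses and $0\le e<1$, App. B.1 shows that

$$\frac{\gamma}{\omega_{\rm rms}}\le\frac{12}5\,x^{5/2}\sqrt{(1-e)(1+e/3)}.\tag{13}$$

The square root is less than one for $e>0$. At given $\gamma$ and $\omega_{\rm rms}$, eccentricity can only tighten the bound on $x$.

The observed line contributes $p\langle|\dddot Q|^2\rangle/\omega^2$ to $\langle|\ddot Q|^2\rangle$, so $\omega_{\rm rms}\le\omega/\sqrt p$. The left side of Eq. 13 is therefore at least $\sqrt p\,\epsilon$.

### 4.2 Arbitrary orbits and arbitrary size

A slowly moving circular binary is always smaller than its wavelength. A slowly moving cluster need not be, because its radiation may come from tight subsystems that lie far apart. For general orbits we must therefore go beyond the quadrupole formula.

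We use the retarded integral from which that formula is derived [15, 16]. At distance $d$ in direction $\mathbf n$, the strain is

$$h_{ij}=\frac4d\,\Lambda_{ij,kl}(\mathbf n)\int\tau_{kl}(\mathbf y,\,t-d+\mathbf n\cdot\mathbf y)\,{\rm d}^3y.\tag{14}$$

Here $\Lambda$ is the transverse-traceless projector, and $\tau_{kl}$ is the Newtonian stress of the bodies and their gravitational field (Eq. C1). Equation 14 contains every mass and current multipole at its leading order.

Two quantities describe how relativistic such a source is:

$$w=\sup_{a,\,t}\left(v_a^2+\tfrac12\phi_a\right),\qquad
\psi=\sup_{\mathbf y,\,t}\sum_a\frac{m_a}{\sqrt{|\mathbf y-\mathbf r_a|^2+\ell^2}},\qquad\ell=\frac2\omega.\tag{15}$$

The quantity $\psi$ is the greatest depth of the potential after smoothing over the length $\ell$, which is about 640 km at 150 Hz. Because of the smoothing, a single neutron star does not make it large. We define

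$$X=2\max(w,\psi).\tag{16}$$

The normalization makes $X=x$ for a weak-field circular binary of equal masses.

Appendix C proves that the power in any line obeys

$$L_\omega\le\frac{44}{15}\,\omega\,\bar U\,w\,\psi.\tag{17}$$

The idea is that interference between two parts of the source, summed over directions, falls off at least as fast as their inverse separation. The Newtonian potential falls off in the same way. A source can therefore gain power from many cooperating parts only by deepening its potential.

Combining Eqs. 5 and 17 eliminates $\bar U$ and gives our main result,

$$p\,\epsilon\le\frac{44}5\,w\psi\le\frac{11}5\,X^2.\tag{18}$$

**The limit on the chirp rate is independent of the number of bodies, their masses, the shape of their orbits and the size of the system.**

For GW150914 this requires

$$X\ge0.226\sqrt p.\tag{19}$$

With $p\simeq1$, either the smoothed potential reached a depth of $0.11c^2$, or some body had $v^2+\phi/2\ge0.11c^2$. For the binary of Ref. [2], both quantities are about $0.15c^2$. The analog of the compactness ratio obeys $1/(2X)\lesssim2.2$, compared with 1.7 for two bodies.

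### 4.3 Motion with several frequencies

The proof of Eq. 17 applies unchanged to quasi-periodic motion. Different spectral components of the motion may then chirp at different rates. Appendix A shows that Eq. 5 still holds if $\gamma$ is replaced by their mean fractional rate, weighted by kinetic energy.

Write this mean as $\lambda$ times the rate of the observed line. Then Eq. 18 holds with $\epsilon$ replaced by $\lambda\epsilon$, so that

$$X\ge0.226\sqrt{p\lambda}.\tag{20}$$

If all frequencies rise in proportion, $\lambda=1$. If half of the kinetic energy is in components that chirp at the observed rate and the rest does not chirp, we still find $X\ge0.16\sqrt p$.

Some link between the chirp and the loss of energy is indispensable. Over a finite interval, any continuous signal can be approximated by a finite sum of sinusoids. Each sinusoid can be supplied by a separate, nearby binary of very light point masses. The apparent chirp is then a beat pattern, with $\lambda\simeq0$, and implies nothing about compactness.

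### 4.4 How sharp are the bounds?

Equation 10 is attained. To test Eq. 18, take an equal-mass circular binary with $x\to0$. It has $w=x/2$ and $\psi\simeq M/\ell=x^{3/2}$, so $\epsilon\simeq\frac{24}5w\psi$. The coefficient $44/5$ is thus within a factor $11/6$ of the best possible one.

The change of exponent from $5/2$ to $2$ can be understood from an estimate. Place $n$ identical binaries, aligned and in phase, well within one wavelength. Their amplitudes add, as in Dicke's superradiance [17] and as discussed for $n=2$ in Refs. [10, 11]. The power grows as $n^2$ and the binding energy as $n$, so $\epsilon\simeq\frac{12}5nx^{5/2}$, above the limit for rigid rotation.

Meanwhile $\psi\simeq nx^{3/2}$, so $X$ can remain of order $x$ until $n\sim x^{-1/2}$. At that point $\epsilon\sim X^2$. This suggests that the exponent in Eq. 18 cannot be raised. It is not a proof, since we have not shown that such clusters persist, and none of our bounds relies on it.

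### 4.5 The approximations

Our lower limits lie where Newtonian dynamics is no longer accurate. As in Ref. [2], they should be read as an argument by contradiction. A slow, weak-field source would be well described by the model, and the model then forbids the observed chirp. The numerical limits themselves are subject to relativistic corrections.

The adiabatic approximation is also marginal at 150 Hz, but the conclusion does not depend on the last cycle. At 75 Hz, where $\epsilon=0.036$, Eqs. 10 and 18 already give $x\ge0.18$ and $X\ge0.12\sqrt p$. Alternatively, lowering $\mathscr M$ by the 35% variation quoted in Ref. [2] leaves $x\ge0.22$ and $X\ge0.15\sqrt p$ at 150 Hz.

Tides, spins and gas lie outside the model. Equation 14 also omits the delay and deflection of the waves by the source's own field, which are controlled by $M\omega$. A source of radius $R$ has $M\le\psi\sqrt{R^2+\ell^2}$, so in a weak field $M\omega$ is small unless $\omega R\gtrsim1/X$. For sources that large, Eq. 17 remains a true statement about Eq. 14, but we have not bounded the effect of self-lensing.

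## 5 Luminosity and mass

Ref. [2] estimated the peak luminosity as $0.2\times10^{-3}c^5/G$ from a scaling argument for binaries of similar masses. The chirp in fact sets a lower limit for all the sources of Sec. 4.2. Appendix C.4 gives

$$L_\omega\le\frac{64}{15}\,\omega^2\bar U^2,\qquad L_\omega\le\frac{12}5\,\omega^2\,\bar U\,U_{\max},\tag{21}$$

where $U_{\max}$ is the largest value of $U$ on the orbit. Substituting $\bar U=3L/\epsilon\omega$ into the first inequality, we obtain

$$L\ge\frac{5p\epsilon^2}{192}\simeq3.3\times10^{-4}\,p\,\frac{c^5}G\simeq1.2\times10^{49}\,p\ {\rm W}.\tag{22}$$

Neither the strain amplitude nor the distance has been used. For rigid rotation, Eq. 8 gives $\epsilon\le\frac{24}5\omega U$, and the limit rises to $L\ge5\epsilon^2/72\simeq3.2\times10^{49}$ W. For comparison, the relativistic binary analysis gives a peak luminosity of about $3.6\times10^{49}$ W [1].

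The second inequality in Eq. 21, together with Eqs. 5 and 9, gives

$$U_{\max}\ge\frac{5p\epsilon}{36\,\omega}\simeq3.4\,p\,{\rm M}_\odot c^2,\qquad M\ge\frac{4U_{\max}}x\ge27\,p\,\mathscr R\ {\rm M}_\odot.\tag{23}$$

These are detector-frame values, larger than those at the source by the redshift factor $1+z$. For $p\simeq1$ there are two possibilities. Either $\mathscr R<1$, which for a binary means overlapping Schwarzschild radii, or the redshifted mass is at least nine times the neutron star limit of about $3\,{\rm M}_\odot$.

## 6 Conclusions

The elementary evidence that GW150914 came from a strongly relativistic system does not depend on there having been two bodies. For rigid rotation, the two-body limit $\mathscr R\le1.7$ holds for every $N$, and eccentricity only tightens it when the frequency is measured as in Eq. 12. For general periodic orbits of any size, a chirp that dominates the emission and is driven by it requires $X\ge0.22$. The same formulae apply to any other event whose frequency and slope can be read from the data.

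These bounds do not count the bodies or show that each has a horizon. Such conclusions need the detailed phase evolution, the higher harmonics and the ringdown. The best constant in Eq. 18, and its counterpart in full general relativity, remain open.

## Appendix A: Kepler's third law for many bodies

The relation between period and energy along families of orbits is classical [18]. We derive the form needed here.

Write $\mathbf r_a(t)=\mathbf R_a(\boldsymbol\nu t;\alpha)$, where $\mathbf R_a$ is smooth and $2\pi$-periodic in one or more angles $\boldsymbol\theta$. The parameter $\alpha$ labels the orbit, and $\boldsymbol\nu(\alpha)$ lists its frequencies. We average over the angles, which equals the time average for one frequency or for rationally independent frequencies.

With $D=\boldsymbol\nu\cdot\partial_{\boldsymbol\theta}$, Newton's equations are $m_aD^2\mathbf R_a=\partial U/\partial\mathbf R_a$. Taking the scalar product with $\mathbf R_a$, summing and averaging gives $\bar K=\bar U$. Denoting $\partial/\partial\alpha$ by a prime, we also have

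$$\begin{aligned}
\bar U'&=\sum_am_a\langle D^2\mathbf R_a\cdot\mathbf R_a'\rangle=-\sum_am_a\langle D\mathbf R_a\cdot D\mathbf R_a'\rangle,\\
\bar K'&=2\sum_am_a\langle D\mathbf R_a\cdot D\mathbf R_a'\rangle+2\sum_am_a\langle D\mathbf R_a\cdot(\boldsymbol\nu'\cdot\partial_{\boldsymbol\theta})\mathbf R_a\rangle.
\end{aligned}\tag{A1}$$

Expand $\mathbf R_a=\sum_{\mathbf j}\mathbf R_{a\mathbf j}e^{i\mathbf j\cdot\boldsymbol\theta}$. The component of frequency $\nu_{\mathbf j}=\mathbf j\cdot\boldsymbol\nu$ contributes $K_{\mathbf j}=\nu_{\mathbf j}^2\sum_am_a|\mathbf R_{a\mathbf j}|^2$ to $\bar K$. Then

$$3\bar U'=\bar K'+2\bar U'=2\sum_{\nu_{\mathbf j}\ne0}K_{\mathbf j}\frac{\nu_{\mathbf j}'}{\nu_{\mathbf j}}.\tag{A2}$$

Energy balance requires $L=\frac12\,{\rm d}\bar U/{\rm d}t$, so

$$L=\frac{\bar U}3\sum_{\nu_{\mathbf j}\ne0}\frac{K_{\mathbf j}}{\bar K}\,\frac{\dot\nu_{\mathbf j}}{\nu_{\mathbf j}}.\tag{A3}$$

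The sum is the weighted mean used in Sec. 4.3. For a periodic orbit every $\dot\nu_{\mathbf j}/\nu_{\mathbf j}$ equals $\gamma$, which gives Eq. 5.

## Appendix B: An inequality for configurations of point masses

We prove Eq. 9. The product $m_a\phi_a$ is the sum of those terms of $U$ that involve body $a$. Hence

$$m_a\phi_a\le U,\qquad\sum_am_a\phi_a=2U.\tag{B1}$$

Order the bodies so that $\phi_1\ge\phi_2\ge\cdots$. Then $x=\phi_1+\phi_2$. With $u=m_1\phi_1/U\le1$,

$$M\ge U\left(\frac u{\phi_1}+\frac{2-u}{\phi_2}\right)\ge U\left(\frac1{\phi_1}+\frac1{\phi_2}\right)\ge\frac{4U}x.\tag{B2}$$

This is the first inequality. Next let $S=\sum_{a<b}m_am_b$. By Eq. B1,

$$xS\ge\sum_{a<b}m_am_b(\phi_a+\phi_b)=\sum_am_a\phi_a(M-m_a)\ge2MU-MU=MU.\tag{B3}$$

Lagrange's identity $MI=\sum_{a<b}m_am_br_{ab}^2$ and Hölder's inequality give

$$S=\sum_{a<b}\left(\frac{m_am_b}{r_{ab}}\right)^{2/3}\left(m_am_br_{ab}^2\right)^{1/3}\le U^{2/3}(MI)^{1/3}.\tag{B4}$$

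Using Eq. B3 three times and Eq. B2 twice,

$$U^5\le\left(\frac{xS}M\right)^3\left(\frac{xM}4\right)^2=\frac{x^5S^3}{16M}\le\frac{x^5U^2I}{16},\tag{B5}$$

which is the second inequality.

Equality in Eq. B3 needs $m_a\phi_a=U$ for every $a$, and so $N=2$. Equality in Eq. B2 then needs equal masses. Conversely, two equal masses give equality throughout.

### B.1 Eccentric motion

Let $z_a(t)=c_a\zeta(t)$ with constant $c_a$, so that $I=I_0|\zeta|^2$, $U=U_0/|\zeta|$ and $q=q_0\zeta^2$, where $|q_0|\le I_0$. Multiplying each equation of motion by $c_a^*$ and summing gives $I_0\ddot\zeta=-U_0\zeta/|\zeta|^3$.

Thus $\zeta$ is the separation of a Kepler binary of reduced mass $I_0$. This binary has the same $I(t)$ and $U(t)$ as the $N$-body system, but has $q_0=I_0$. By Eq. 7, its values of $|\ddot Q|$ and $|\dddot Q|$ are upper bounds for those of the system.

Let the binary have mean angular velocity $\Omega$, and put $\beta=\sqrt{1-e^2}$. The luminosity formula of Peters and Mathews [19] states that

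$$\langle|\dddot Q|^2\rangle=\frac{32\,\bar U^2\Omega^2}{\beta^7}\left(1+\frac{73}{24}e^2+\frac{37}{96}e^4\right).\tag{B6}$$

The tensor $\ddot Q_{ij}$ is the trace-free part of $2(I_0v_iv_j-U\hat r_i\hat r_j)$, where $\mathbf v$ is the relative velocity and $\hat{\mathbf r}$ the unit separation vector. With $u=U/\bar U$, conservation of energy and angular momentum give

$$I_0v^2=(2u-1)\bar U,\qquad I_0(\mathbf v\cdot\hat{\mathbf r})^2=(2u-1-\beta^2u^2)\bar U.$$

The Kepler averages $\langle u\rangle=1$, $\langle u^2\rangle=\beta^{-1}$ and $\langle u^3\rangle=\beta^{-3}$ then yield

$$\langle|\ddot Q|^2\rangle=\bar U^2\left\langle\tfrac83(7u^2-5u+1)-8u(2u-1-\beta^2u^2)\right\rangle=\frac{8(4-\beta)}{3\beta}\bar U^2.\tag{B7}$$

For the $N$-body system, Eqs. 5 and 12 give

$$\frac\gamma{\omega_{\rm rms}}=\frac3{5\bar U}\langle|\dddot Q|^2\rangle^{1/2}\langle|\ddot Q|^2\rangle^{1/2}.$$

At periapsis $U^3/I=\bar U^2\Omega^2/(1-e)^5$, which is at most $x^5/16$ by Eq. 9. Inserting Eqs. B6 and B7,

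$$\frac\gamma{\omega_{\rm rms}}\le\frac{12}5x^{5/2}\left[(1-e)\,\frac{1+\frac{73}{24}e^2+\frac{37}{96}e^4}{(1+e)^4}\,\frac{4-\beta}3\right]^{1/2}.\tag{B8}$$

The middle factor is at most one, and $\beta\ge1-e$. This proves Eq. 13.

## Appendix C: Radiation from a source of any size

Apart from a multiple of $\delta_{ij}$, which $\Lambda$ removes, the Newtonian stress is

$$\tau_{ij}=\sum_am_av_a^iv_a^j\,\delta^3(\mathbf y-\mathbf r_a)+\frac1{4\pi}\sum_{a\ne b}\partial_i\frac{m_a}{|\mathbf y-\mathbf r_a|}\,\partial_j\frac{m_b}{|\mathbf y-\mathbf r_b|}.\tag{C1}$$

Self-fields are absorbed into the masses, and the remaining field term is integrable.

Fix $\omega>0$, set $\mathbf k=\omega\mathbf n$, and define the tensors

$$F(\mathbf n,t)=\Lambda(\mathbf n)\int\tau(\mathbf y,t)\,e^{-i\mathbf k\cdot\mathbf y}\,{\rm d}^3y,\qquad F_\pm(\mathbf n)=\langle Fe^{\pm i\omega t}\rangle.$$

Since $\tau$ is real, $F_-(\mathbf n)=F_+(-\mathbf n)^*$. Bessel's inequality gives $|F_+|^2+|F_-|^2\le\langle|F|^2\rangle$. Inserting Eq. 14 into the energy flux $\langle\dot h_{ij}\dot h_{ij}\rangle/32\pi$, we therefore find

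$$L_\omega=\frac{\omega^2}\pi\int|F_+|^2\,{\rm d}^2n\le\frac{\omega^2}{2\pi}\left\langle\int|F|^2\,{\rm d}^2n\right\rangle.\tag{C2}$$

It remains to bound the last integral at each instant.

### C.1 Replacing the field by stresses on segments

The Fourier transform of $1/|\mathbf y-\mathbf r_a|$ is $4\pi e^{-i\mathbf k\cdot\mathbf r_a}/k^2$. The projector removes all terms proportional to $k_i$, $k_j$ or $\delta_{ij}$. By the convolution theorem, the two orderings of a pair $a,b$ together contribute

$$8\pi m_am_b\int\frac{{\rm d}^3l}{(2\pi)^3}\,\frac{l_il_j\,e^{-i\mathbf l\cdot\mathbf r_a-i(\mathbf k-\mathbf l)\cdot\mathbf r_b}}{l^2\,|\mathbf k-\mathbf l|^2},\tag{C3}$$

understood as a Fourier transform in $\mathbf r=\mathbf r_a-\mathbf r_b\neq0$. Combine the denominators with Feynman's formula,

$$\frac1{l^2|\mathbf k-\mathbf l|^2}=\int_0^1\frac{{\rm d}s}{(|\mathbf l-s\mathbf k|^2+\Delta^2)^2},\qquad\Delta=\omega\sqrt{s(1-s)},$$

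and shift $\mathbf l$ by $s\mathbf k$. The inverse transform of $(l^2+\Delta^2)^{-2}$ is $e^{-\Delta r}/8\pi\Delta$, and $l_il_j$ acts on it as $-\partial_i\partial_j$. Up to terms removed by $\Lambda$, Eq. C3 becomes

$$-\frac{m_am_b}{r}\,\hat r_i\hat r_j\int_0^1W\,e^{-i\mathbf k\cdot\mathbf y_s}\,{\rm d}s,\qquad W=(1+\Delta r)e^{-\Delta r},\tag{C4}$$

where $\mathbf y_s=s\mathbf r_a+(1-s)\mathbf r_b$.

The field stress thus radiates as if it lay on the segment joining the bodies, like the pair stress of Irving and Kirkwood [20]. The weight satisfies $0<W\le1$ and does not depend on $\mathbf n$.

Every element of this effective stress is $\pm\hat e_i\hat e_j$, for some unit vector $\hat{\mathbf e}$, times an element of the positive distribution

$$\sigma=\sum_am_av_a^2\,\delta_{\mathbf r_a}+\sum_{a<b}\frac{m_am_b}{r_{ab}}\int_0^1W\,\delta_{\mathbf y_s}\,{\rm d}s.\tag{C5}$$

The total weight of $\sigma$ is at most $K+U$. The trace-free part of $\hat e_i\hat e_j$ has squared norm $2/3$. Expanding $|F|^2$ as a double integral therefore gives

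$$\int|F|^2\,{\rm d}^2n\le\frac{8\pi}3\iint g(\omega|\mathbf y-\mathbf y'|)\,{\rm d}\sigma(\mathbf y)\,{\rm d}\sigma(\mathbf y'),\tag{C6}$$

where $g(\xi)$ is the operator norm of $\frac1{4\pi}\int\Lambda(\mathbf n)e^{i\mathbf n\cdot\boldsymbol\xi}\,{\rm d}^2n$ on symmetric trace-free tensors.

### C.2 The interference between two points

We show that

$$g(\xi)\le\frac25,\qquad g(\xi)\le\frac{11/10}{\sqrt{\xi^2+4}}.\tag{C7}$$

The operator commutes with rotations about $\boldsymbol\xi$. It is therefore diagonal on the unit tensors $E$ of helicity $m=0,\pm1,\pm2$ about that axis. Using $|\Lambda E|^2=1-2|E\mathbf n|^2+\frac12|\mathbf n\cdot E\mathbf n|^2$, its eigenvalues are $g_m=\int_0^1P_{|m|}(\mu)\cos(\xi\mu)\,{\rm d}\mu$, with

$$P_0=\tfrac34(1-\mu^2)^2,\qquad P_1=\tfrac12(1-\mu^4),\qquad P_2=\tfrac18(1+6\mu^2+\mu^4).\tag{C8}$$

Each polynomial is non-negative and has integral $2/5$, which proves the first bound. It also proves the second for $\xi^2\le7/2$, because $\frac4{25}\cdot\frac{15}2=1.2<1.21$.

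Now let $u=\xi^{-2}\le2/7$. The polynomials $P_0$ and $P_1$ decrease to zero, so integration by parts gives $|\xi g_m|\le P_{|m|}(0)\le3/4$. For these helicities,

$$(\xi^2+4)g_m^2\le\tfrac9{16}\cdot\tfrac{15}7<1.21.$$

For helicity $\pm2$, direct integration gives

$$\xi g_2=(1-3u+3u^2)\sin\xi+\sqrt u\,(2-3u)\cos\xi.$$

By the Cauchy–Schwarz inequality,

$$\begin{aligned}(\xi^2+4)g_2^2&\le(1+4u)(1-2u+3u^2-9u^3+9u^4)\\&=\tfrac65-5\left(u-\tfrac15\right)^2+3u^3(1-9u+12u^2).\end{aligned}\tag{C9}$$

For $u\le1/3$ the last term is at most $3u^3(1-5u)$. This has its maximum at $u=3/20$, where it is below $0.003$. The right side of Eq. C9 is thus below $1.21$, completing the proof of Eq. C7.

### C.3 Moving the stress onto the bodies

Let $\kappa(\mathbf y)=(|\mathbf y|^2+\ell^2)^{-1/2}$, with $\ell=2/\omega$. Fix a point $\mathbf y$ and a pair of bodies at separation $r$, and write $\kappa_s=\kappa(\mathbf y-\mathbf y_s)$. We claim that

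$$\int_0^1W\kappa_s\,{\rm d}s\le\tfrac12(\kappa_0+\kappa_1).\tag{C10}$$

Along any straight line, $\ln\kappa=-\frac12\ln(\rho^2+B^2)$, where $\rho$ is arc length and $B\ge\ell$. Its second derivative is at least $-1/\ell^2$, and its slope is at most $1/(2\ell)$ in magnitude. Each fact limits how far $\ln\kappa$ can rise above a chord. With $\eta=\Delta r=\omega r\sqrt{s(1-s)}$,

$$\ln\frac{\kappa_s}{\kappa_0^{1-s}\kappa_1^s}\le s(1-s)\min\left(\frac{r^2}{2\ell^2},\frac r\ell\right)\le\min\left(\frac{\eta^2}8,\frac\eta4\right).\tag{C11}$$

On the other hand,

$$-\ln W=\int_0^\eta\frac{\eta'\,{\rm d}\eta'}{1+\eta'}\ge\frac{\eta^2}{2(1+\eta)}.\tag{C12}$$

This is at least $\eta^2/8$ for $\eta\le3$, and at least $\eta/4$ for $\eta\ge1$. Hence

$$W\kappa_s\le\kappa_0^{1-s}\kappa_1^s\le(1-s)\kappa_0+s\kappa_1,$$

and integration gives Eq. C10.

Summing over pairs, we obtain for every $\mathbf y$

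$$\int\kappa(\mathbf y-\mathbf y')\,{\rm d}\sigma(\mathbf y')\le\sum_am_a\left(v_a^2+\tfrac12\phi_a\right)\kappa(\mathbf y-\mathbf r_a)\le w\psi.\tag{C13}$$

### C.4 The luminosity bounds

The second bound in Eq. C7 reads $g\le11\kappa/(10\omega)$. Equations C6 and C13 then give

$$\int|F|^2\,{\rm d}^2n\le\frac{44\pi}{15\,\omega}(K+U)\,w\psi.\tag{C14}$$

Since $\langle K+U\rangle=2\bar U$, inserting this into Eq. C2 proves Eq. 17.

The first bound in Eq. C7 gives instead

$$\int|F|^2\,{\rm d}^2n\le\frac{16\pi}{15}(K+U)^2.\tag{C15}$$

The $L^2$ norm of $F_+$ on the sphere is at most the time average of the norm of $F$. The equality in Eq. C2 therefore yields $L_\omega\le\frac{16}{15}\omega^2(2\bar U)^2$, which is the first part of Eq. 21.

For the second part, energy conservation gives $K=2U-\bar U$, so $\bar U/2\le U\le U_{\max}$. Averaging $(U-\bar U/2)(U_{\max}-U)\ge0$ gives $\langle U^2\rangle\le\frac12\bar U(U_{\max}+\bar U)$. Thus

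$$\langle(K+U)^2\rangle=9\langle U^2\rangle-5\bar U^2\le\tfrac92\,\bar U\,U_{\max}.\tag{C16}$$

Equations C2, C15 and C16 together give $L_\omega\le\frac{12}5\omega^2\bar UU_{\max}$.

**Key words.** GW150914, gravitational waves, compactness, $N$-body problem.
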